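\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem*{HS}{(S)}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb Z}\newcommand\Q{\mathbb Q}\newcommand\C{\mathbb C}\newcommand\F{\mathbb F}
\newcommand\Qb{\overline{\Q}}
\newcommand\cO{\mathcal O}\newcommand\cL{\mathcal L}\newcommand\cE{\mathcal E}
\newcommand\cM{\mathcal M}\newcommand\cN{\mathcal N}\newcommand\cP{\mathcal P}
\newcommand\cQ{\mathcal Q}\newcommand\cV{\mathcal V}\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\fq{\mathfrak q}\newcommand\fa{\mathfrak a}\newcommand\fP{\mathfrak P}
\newcommand\sX{\mathsf X}\newcommand\sY{\mathsf Y}\newcommand\sZ{\mathsf Z}
\newcommand\sH{\mathsf H}\newcommand\cc{\mathsf c}
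\newcommand\Gal{\operatorname{Gal}}\newcommand\GL{\operatorname{GL}}
\newcommand\Hom{\operatorname{Hom}}\newcommand\Ind{\operatorname{Ind}}
\newcommand\Nm{\operatorname{Nm}}\newcommand\Tr{\operatorname{Tr}}
\newcommand\Fr{\operatorname{Fr}}\newcommand\loc{\operatorname{loc}}
\newcommand\Ver{\operatorname{Ver}}\newcommand\Sel{\operatorname{Sel}}
\newcommand\Sha{\operatorname{Sha}}

\begin{document}

\title{Non-vanishing of ATR points on $\Q$-curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a $\Q$-curve without complex multiplication over a quadratic field $F$. We determine exactly when a simple zero of $L(E/F,s)$ is accounted for by a Heegner point, with no assumption on the conductor. If $E(F)[2]=0$ and a Heegner hypothesis holds, we show that the assumption on the $L$-function can be replaced by a bound on the $2$-power Selmer group. Consequently, the ATR points of Darmon--Rotger--Zhao and Guitart--Masdeu have infinite order for $100\%$ of the almost totally real fields that satisfy this hypothesis. The main ingredient is a congruence modulo $2$ with an elliptic curve over $\Q$, to which we apply the recently announced $2$-part of the Birch and Swinnerton-Dyer formula.
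\end{abstract}

\maketitle

\section{Introduction}

An elliptic curve of analytic rank one over a real quadratic field $F$ is known to have a point of infinite order if it is parametrized by a Shimura curve over $F$ \cite{Zh}. Quadratic twists of curves with everywhere good reduction have no such parametrization. For twists by an \emph{almost totally real} (ATR) extension $M/F$, that is, one with a single complex place, Darmon proposed a conjectural substitute for Heegner points \cite[Chapter 8]{Da}.

For certain $\Q$-curves there is an unconditional substitute. Darmon, Rotger and Zhao \cite{DRZ} obtained points over $M$ from Heegner points attached to an imaginary quadratic field $K$ that depends on $M$. Guitart and Masdeu \cite{GM} extended this construction to Shimura curves over $\Q$ and made it computable by $p$-adic integration. They prove that their point $P_\tau\in E(M)$ has infinite order if $L(E/F,1)\neq0$ and $L'(E/M,1)\neq0$.

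This leaves two questions. The first is how far the construction reaches, since \cite{GM} restricts the curve, its level, and the signature and discriminant of $M$. We answer it for all non-CM $\Q$-curves over real or imaginary quadratic fields.

The second is whether one can prove that the point has infinite order without assuming anything about $L$-functions. The relevant derivative is non-zero for infinitely many $M$ by \cite{FH}, and it is expected to be non-zero for almost all $M$ of the correct sign. Smith \cite{Sm} proved the corresponding statement for Selmer groups, so what is missing is a converse theorem at the prime $2$. For elliptic curves over $\Q$ such a theorem was announced in \cite{OA1}, followed by the $2$-part of the Birch and Swinnerton-Dyer formula in \cite{OA2}. These results do not apply to an ATR twist, whose Weil restriction is not even of $\GL_2$-type. Over imaginary quadratic fields, Burungale and Tian \cite{BT} have a converse theorem for CM curves of rank zero.

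The main goal of this paper is a rank one $2$-converse for quadratic $\Q$-curves under a Heegner hypothesis, together with the density one statement that follows from it. The next section contains the precise results and a sketch of the method.

\section{Background and outline of the results}

Throughout, $F$ is a quadratic field and $E/F$ is a \emph{$\Q$-curve}, by which we mean an elliptic curve without complex multiplication that is $\Qb$-isogenous to its conjugate. We write $E_M$ for the twist of $E$ by a quadratic extension $M/F$, and $s_2(E)$ for the corank of $\Sel_{2^\infty}(E/F)$.

We say that $E$ is of \emph{Shimura type} if $A_f$ is $F$-isogenous to $E^2$, where $f$ is a weight two newform whose Nebentypus is the character $\varepsilon_F$ of $F$. The curves in \cite{GM} are of this type. There the level $N$ of $f$ is odd or squarefree, $M$ is ATR, and several discriminants are assumed to be coprime to the conductors involved.

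By a \emph{Heegner point} on $E$ we mean a point having a non-zero multiple that is a sum of points $\phi(D)$. Here $D$ is a divisor of degree zero, supported on CM points and cusps, on a geometric component of a Shimura curve over any totally real field, and $\phi$ is any homomorphism over $\Qb$ from its Jacobian to $E$.

In \S\ref{sub:forms} we attach to $E$ a newform $f$ of some level $N$ and a field $K$ of degree at most two. If $K\neq\Q$, then $L(E/F,s)$ is the Rankin $L$-function of $f$ and a character $\chi$ of $G_K$. For the twist of a curve of Shimura type by $F(\sqrt\alpha)$ one finds $K=\Q(\sqrt{\Nm\alpha})$, as in \cite{DRZ}.

Call $E$ \emph{exceptional} if $F$ and $K$ are distinct real quadratic fields and the base changes of $f$ to $F$ and to $F'$ are principal series at every finite place. Here $F'$ is the third quadratic subfield of $FK$.

\begin{main}\label{A}
Suppose that $L(E/F,s)$ has a simple zero at $s=1$. Then $E(F)$ contains a Heegner point of infinite order if and only if $E$ is not exceptional. In particular it contains one if $F$ is imaginary, or if $E$ is a quadratic twist of a curve of Shimura type.
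\end{main}

Thus, if $E$ is of Shimura type and $L(E/M,s)$ has a simple zero, then $E(M)$ contains a Heegner point of infinite order, for every level and every quadratic $M/F$. To remove the hypothesis on the $L$-function we impose a splitting condition.

\begin{HS}
The field $K$ is imaginary and different from $F$, and all primes dividing $2N$ or the norm of the conductor of $\chi$ split in $K$.
\end{HS}

In the notation of \cite{GM}, this asks that the primes dividing $2Nc$ split in $K$. Any type of reduction is allowed, including at $2$.

\begin{main}\label{B}
Suppose that $E(F)[2]=0$, that $E$ satisfies {\rm(S)}, and that $s_2(E)\le1$. Then $L(E/F,s)$ has a simple zero at $s=1$, the group $E(F)$ has rank one and contains a Heegner point of infinite order, and $\Sha(E/F)[2^\infty]$ is finite.
\end{main}

\begin{main}\label{C}
Suppose that $E(F)[2]=0$ and, if $F$ is imaginary, that $\Gal(F(E[2])/F)\simeq S_3$. Order the quadratic extensions of $F$ by the norm of the discriminant, and let $\mathcal F$ be the set of those $M$ for which $E_M$ satisfies {\rm(S)}.
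\begin{enumerate}
\item If $E$ is of Shimura type, then $\mathcal F$ is non-empty and consists of ATR extensions.
\item If $\mathcal F$ is non-empty then it has positive lower density, and the conclusions of Theorem \ref{B} hold for $E_M$ for $100\%$ of the $M\in\mathcal F$.
\end{enumerate}
\end{main}

Theorems \ref{B} and \ref{C} depend on the main theorem of the preprint \cite{OA2}, which enters only through formula \eqref{index}. Theorem \ref{A} does not depend on it. One expects Theorem \ref{C} to hold for all ATR twists of sign $-1$. We do not prove this: our method needs (S), and it does not treat curves with a rational point of order two.

Let us outline the proof of Theorem \ref{B}. Modulo $2$, the pair $(f,\chi)$ is congruent to an elliptic curve $E_0/\Q$ with the trivial character (\S\ref{sec:Q}), and so are the logarithms of the Heegner points (\S\ref{sec:CM}). We deform both pairs by tamely ramified ring class characters (\S\ref{sec:Sel}). Kolyvagin's method shows that the square of the logarithm, divided by the determinant of a Selmer matrix, is an integral power series (\S\ref{sec:comp}). For $E_0$ this series is a unit by the Birch and Swinnerton-Dyer formula, and being a unit can be tested modulo $2$ (\S\ref{sec:end}).

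Several of these ideas come from earlier work. Transferring a main conjecture along a congruence goes back to Greenberg and Vatsal \cite{GV}. The congruence between logarithms is due to Kriz and Li \cite{KL} for curves over $\Q$, building on \cite{BDP}. The descent is modelled on Howard's \cite{Ho}, and ultrafilters were applied to Heegner points by Sweeting \cite{Sw}. At the prime $2$, tame deformations, determinants strict at one place, their behaviour under Kolyvagin derivatives and their comparison modulo $2$ are all used in \cite{OA2}. We prove below the versions that we need, which allow a Nebentypus and a character $\chi$.

\section{$\Q$-curves and Heegner points}\label{sec:Q}

In this section we attach a newform to $E$, prove Theorem \ref{A}, and construct the curve $E_0$.

\subsection{$\Q$-curves and modular forms}\label{sub:forms}
Fix embeddings of $\Qb$ in $\C$ and $\Qb_2$. We write $\cc$ for complex conjugation, $\Fr$ for arithmetic Frobenius and $\Ver$ for the transfer. We use the model of $X_1(N)$ that classifies pairs $(C,\iota\colon\mu_N\hookrightarrow C)$, in which the cusp $\infty$ is rational. Let $f=\sum a_n\mathsf q^n$ be a weight two newform with Nebentypus $\psi$ and coefficient field $K_f$, and let $A_f$ be the corresponding quotient of the Jacobian. Put
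\[
V_f=V_2(A_f)\otimes_{K_f\otimes\Q_2}\Qb_2,\qquad \cV=(A_f(\Qb)\otimes\Q)\otimes_{K_f}\Qb_2 .
\]
Let $P_q(X)=1-a_qX+\psi(q)qX^2$, where $\psi(q)=0$ if $q\mid N$. In this model $\det V_f=\psi^{-1}(1)$, and for odd $q$
\begin{equation}\label{euler}
P_q(X)=\det\big(1-X\Fr_q\mid V_f^*(1)_{I_q}\big).
\end{equation}

\begin{proposition}\label{prop:form}
There are a non-CM newform $f$ and a character $\eta$ of $G_F$ such that $\psi$ and $\eta$ have $2$-power order, $\eta^2=\psi|_{G_F}$, and
\[
V_2(E)\otimes\Qb_2\simeq V_f\otimes\eta,\qquad E(\Qb)\otimes\Qb_2\simeq\cV\otimes\eta .
\]
Put $\rho=\Ind_F^\Q\eta$ and $\varepsilon_K=\psi^{-1}\det\rho$, and let $K$ be the field cut out by $\varepsilon_K$.
\begin{enumerate}
\item We have $\varepsilon_K^2=1$, and $\rho$ is irreducible if and only if $K\not\subset F$. If $F$ is imaginary, so is $K$.
\item If $K\ne\Q$, then $\rho=\Ind_K^\Q\chi$ with $\chi$ of $2$-power order and $\chi\circ\Ver=\psi$.
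\item If $K=\Q$, then $L(E/F,s)$ has even order at $s=1$.
\item If $E(F)[2]=0$, the semisimplified reduction of $V_f$ has image $\GL_2(\F_2)$ or its subgroup of order three, up to conjugation.
\end{enumerate}
\end{proposition}

\begin{proof}
By \cite{Ri} and \cite{KW} there is an $f$ such that $A_f$ is $\Qb$-isogenous to a power of $E$. Twisting $f$ preserves this property, so we can remove the part of $\psi$ of odd order. The space $\Hom_{\Qb}(E,A_f)\otimes\Q$ is a $K_f$-line, and we let $\eta^{-1}$ be the character by which $G_F$ acts on it. This gives the two isomorphisms, and determinants give $\eta^2=\psi$.

Since $\det\rho=\varepsilon_F\cdot(\eta\circ\Ver)$, we have $\varepsilon_K^2=1$ and $\varepsilon_K|_{G_F}=\eta'/\eta$, where $\eta'$ is the conjugate of $\eta$. If $F$ is imaginary then $\rho$ is odd, while $\psi$ is even. This proves (1). It also shows that $\rho\otimes\varepsilon_K\simeq\rho$, which gives (2).

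If $K=\Q$, then $\eta$ extends to $G_\Q$ and $L(E/F,s)=L(g,s)L(g\otimes\varepsilon_F,s)$ for a newform $g$ of Nebentypus $\varepsilon_F$. As $g\otimes\varepsilon_F=\bar g$, we obtain (3).

In (4), the image is a subgroup of $\operatorname{SL}_2(\overline\F_2)$ with a normal subgroup of order three and of $2$-power index. The centralizer of that subgroup is a torus, which has no element of order two. So the image is $C_3$ or $S_3$.
\end{proof}

By Schur's lemma the pair $(f,\eta)$ is unique up to twist, so $K$ depends only on $E$. In (S) any choice of $f$ as above is allowed. Replacing $E$ by $E_M$ multiplies $\eta$ by the character $\chi_M$ of $M=F(\sqrt\alpha)$, and it multiplies $\varepsilon_K$ by the character of $\Q(\sqrt{\Nm\alpha})$. For curves of Shimura type, $\eta=1$ and $K=\Q$.

\subsection{Proof of Theorem \ref{A}}
Let $\cV^{\rm CM}\subset\cV$ be the subspace corresponding to the span of the Heegner points. It is stable under $G_\Q$, and $E(F)$ contains a Heegner point of infinite order if and only if $(\cV^{\rm CM}\otimes\rho)^{G_\Q}\neq0$. We use two known results.
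\begin{itemize}
\item[(GZ1)] Let $K$ be imaginary and $\chi\circ\Ver=\psi$. The $L$-function of $V_f\otimes\chi$ over $K$ has a simple zero at the centre if and only if the points with CM by $K$ on some Shimura curve over $\Q$ give a non-zero element of $(\cV\otimes\chi)^{G_K}$ \cite[\S1.3]{YZZ}.
\item[(GZ2)] Let $F_1$ be totally real, and let $\eta_1$ be a character of $G_{F_1}$ with $\eta_1^2=\psi$. Suppose that $V_f\otimes\eta_1$ occurs in the Jacobian of a Shimura curve over $F_1$ and that its $L$-function has a simple zero at the centre. Then $(\cV^{\rm CM}\otimes\eta_1)^{G_{F_1}}\neq0$. See \cite{GZ,Zh}, and \cite{FH,Ne2,YZZ} for general level.
\end{itemize}

By Proposition \ref{prop:form} we have $K\neq\Q$. If $K$ is imaginary we apply (GZ1). If $K=F$ is real, then $\rho$ is the sum of two characters with square $\psi$, and we apply (GZ2) over $\Q$ to one of them.

It remains to treat distinct real fields $F$ and $K$. Then
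\begin{equation}\label{ad}
\rho\otimes\rho^*=1\oplus\varepsilon_F\oplus\varepsilon_{F'}\oplus\varepsilon_K .
\end{equation}
For $F_1\in\{F,F'\}$ we can write $\rho=\Ind_{F_1}^\Q\eta_1$. Here $\eta_1'/\eta_1=\varepsilon_K$ and $\eta_1\eta_1'=\psi\varepsilon_K$, so $\eta_1^2=\psi$. If $E$ is not exceptional, then for one of these fields the Jacquet--Langlands correspondence provides the Shimura curve required in (GZ2).

Conversely, suppose that $(\cV^{\rm CM}\otimes\rho)^{G_\Q}\neq0$. A simple factor of the Jacobian of a Shimura curve over $F_0$ that maps onto $E$ over $\Qb$ has Galois representations that are twists of $V_f|_{G_{F_0}}$, by Schur's lemma. By Shimura's reciprocity law, its points with CM by $K_0/F_0$ contribute to $\cV$ only eigenvectors for $G_{K_0}$, with characters $\chi_0^{-1}$ such that $\chi_0\circ\Ver=\psi|_{G_{F_0}}$. So some such $\chi_0$ occurs in $\rho|_{G_{K_0}}$.

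As $\rho$ is even, $\rho(\cc)$ is a scalar. Hence $G_{F_0}$ preserves the corresponding line, and acts on it by a character $\xi$ with $\xi^2=\psi$. Therefore $\rho|_{G_{F_0}}=\xi\oplus\xi\varepsilon_K$, and \eqref{ad} shows that $F_0$ contains $F$ or $F'$. In particular $F_0$ has even degree, so the quaternion algebra of the Shimura curve ramifies at a finite place. The Weil--Deligne representation of $f$ is indecomposable at that place, and hence at the place of $F$ or $F'$ below it. So $E$ is not exceptional.

Finally, let $E$ be of Shimura type and suppose that its twist by $M=F(\sqrt\alpha)$ is exceptional. The root number of $E$ is $+1$, and at a principal series place $w$ twisting multiplies the local root number by $\chi_{M,w}(-1)$. The root number of $E_M$ is therefore the sign of $\Nm\alpha$, which is $+1$ because $K$ is real. This excludes a simple zero.\qed

\subsection{An auxiliary curve over $\Q$}
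Until the end of the proof of Theorem \ref{B} we assume (S) and $E(F)[2]=0$. Since $2$ splits in $K$, the discriminant $d_K$ is odd and $\cO_K^\times=\{\pm1\}$.

Let $\cO$ be the ring of integers of a sufficiently large finite extension of $\Q_2$, with uniformizer $\varpi$ and residue field $\F$. We regard $V_f$ and $\cV$ as defined over $\cO[1/2]$, and we choose a stable lattice $T_f\subset V_f$ whose reduction $\bar T$ is semisimple.

\begin{proposition}\label{prop:E0}
There is a non-CM elliptic curve $E_0/\Q$ such that $E_0[2]\otimes\F\simeq\bar T$, all its bad primes split in $K$, and $s_2(E_0/K)=1$.
\end{proposition}

\begin{proof}
The representation $\bar T$ defines a cubic field $k_3$ unramified outside $2N$. Let $1,\theta_1,\theta_2$ be an integral basis. Then $a\theta_1+b\theta_2$ has discriminant $d_{k_3}I(a,b)^2$, where $I$ is a primitive irreducible cubic form. No odd prime divides all values of $I$. If $2$ does, then $I\equiv ab(a+b)\pmod 2$, and we work instead with the form $I(2a,b)/2$, which takes odd values.

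As the degree is odd, there is a class of $(a,b)$ modulo $d_K$ on which the form has Jacobi symbol $+1$ modulo $|d_K|$. An irreducible binary cubic form takes infinitely many prime values on any congruence class on which it has no fixed prime divisor \cite{HBM}. The primes so obtained split in $K$. Let $g$ be the minimal polynomial of the corresponding element of $k_3$. The curve $E_0\colon y^2=g(x)$ has the first two properties. It has no CM for all but finitely many choices, since its $j$-invariant is a non-constant function of $a/b$.

Let $d\ge d'$ be the dimensions, in some order, of the $2$-Selmer groups of $E_0$ and of its twist by $K$. The root number of $E_0/K$ is $-1$, so $d+d'$ is odd \cite{Mo}. It suffices to reach $d+d'=1$ by twisting by primes that split in $K$.

Let $L$ be generated by $E_0[2]$, $\sqrt{-1}$, and the square roots of $2$, of the bad primes and of the primes dividing $d_K$. Twist by a prime $p$ that splits completely in $L$. By \cite[Proposition 3.3]{MR}, each Selmer dimension drops by $2$, is unchanged, or grows by $0$ or $2$, according as localization at $p$ has rank $2$, $1$ or $0$.

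We have $H^1(L/\Q,E_0[2])=0$, because a normal subgroup of order three acts without fixed points. Since $E_0[2]$ is simple, evaluation at elements of $G_L$ realizes every $\operatorname{End}_{G_\Q}(E_0[2])$-linear map from a finite submodule of $H^1(\Q,E_0[2])$ to $E_0[2]$. The maps that kill a given non-zero class form a subgroup of index four, and four such subgroups do not cover the group. So we can choose $p$ at which any four given non-zero classes remain non-zero.

If $d\geq2$ we can therefore lower $d$ by two, and if $d'>0$ we can do so without raising $d'$. If $d'=0$ and $d\ge3$, the step either lowers the sum or keeps it and makes both dimensions positive. The process ends with $d+d'=1$.
\end{proof}

Let $f_0$ be the newform of $E_0$ and $N_0$ its level. Choose a parametrization $X_0(N_0)\to E_0$, with Manin constant $m_0$, and let $y_K\in E_0(K)$ be the usual Heegner point. Let $c_q$ be the Tamagawa numbers of $E_0/\Q$.

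By \cite[Theorem 1.1]{OA2}, an elliptic curve over $\Q$ with $s_2\le1$ has analytic and algebraic rank $s_2$ and finite Tate--Shafarevich group, and it satisfies the $2$-part of the Birch and Swinnerton-Dyer formula. Apply this to $E_0$ and its twist by $K$. By the Gross--Zagier formula (see \cite[\S V.2]{GZ} or \cite[\S2.3]{OA2}), the point $y_K$ has infinite order and
\begin{equation}\label{index}
[E_0(K):\Z y_K]^2\doteq m_0^2\cdot\#\Sha(E_0/K)\cdot\prod_q c_q^2\qquad\text{in }\Z_2 .
\end{equation}
Here and below, $\doteq$ denotes equality up to a unit of the coefficient ring.

\section{CM points and their $2$-adic logarithms}\label{sec:CM}

Let $S$ be the set of primes dividing $2NN_0$ or the norm of the conductor of $\chi$. For $q\in S$ choose a prime $\fq\mid q$ of $K$. For $q=2$ take the prime $v$ given by our embedding in $\Qb_2$. After twisting $V_f$ by a Dirichlet character of $2$-power order unramified outside $S$, and $\chi$ by its inverse, we may assume that $\chi$ is unramified at every $\fq$. It then agrees with $\psi$ on inertia at every $\bar\fq$.

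Put $T=T_f\otimes\chi$ and $V=T[1/2]$. All constructions below apply both to $(f,\chi)$ and to $(f_0,1)$. We call these the \emph{two pairs}, and we mark the objects attached to the second one with a superscript $0$. Both have reduction $\bar T$. Since $E$ and $E_0$ have no CM, \cite[Chapter IV, Appendix]{Se} gives
\begin{equation}\label{noinv}
V^{I}=0\quad\text{for every open subgroup $I$ of an inertia group above $2$.}
\end{equation}

\subsection{CM points}
Let $\cN=NN_0\prod_{q\in S}q^2$, and let $\mathfrak N$ be the ideal of norm $\cN$ supported on the primes $\fq$. Let $J$ be the Jacobian of $X_1(\cN)$. We scale $T_f$ so that it contains the image of $T_2J$.

Fix an isomorphism $\mu_\cN\simeq(\C/\cO_K)[\mathfrak N]$. For $m$ squarefree and prime to $\cN d_K$, push it forward along the isogeny $\C/\cO_K\to\C/(\Z+m\cO_K)$, $z\mapsto mz$. This gives a point $x_m\in X_1(\cN)$. We recall what the theory of complex multiplication says about these points (cf.\ \cite[\S3]{Gr}).

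The field $H_m=K(x_m)$ is the compositum of $H_1$ and the ring class field $K[m]$. It is abelian over $K$ and unramified outside $m\bar{\mathfrak N}$. An element $\sigma\in G_{K[m]}$ acts on $x_m$ as a diamond operator $\langle d\rangle$ with $\psi(d)=\chi(\sigma)^{-1}$. The group $\Gal(H_m/H_1)$ is a product of cyclic groups $G_\ell$ for $\ell\mid m$. If $\ell\nmid m$ is inert and $\ell\equiv-1\pmod\cN$, then $G_\ell$ has order $\ell+1$ and
\begin{equation}\label{ES}
\Tr_{G_\ell}x_{m\ell}=T_\ell x_m,\qquad x_{m\ell}\equiv\Fr_\ell x_m\ \text{ at every prime above }\ell .
\end{equation}
If $\ell$ is split, then $T_\ell x_m-\Tr_{G_\ell}x_{m\ell}$ is the sum of two conjugates of $x_m$.

Let $y_m\in\cV\otimes\chi$ be the image of $x_m-\infty$. It is fixed by $G_{K[m]}$. Let $\cM_m$ be the $\cO[G_K]$-module generated by the $y_{m'}$ with $m'\mid m$, and let $\cM=\bigcup_m\cM_m$. Our aim is to prove that
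\[
y_\chi=\Tr_{K[1]/K}\,y_1
\]
is non-zero.

The image of $G_{H_m}$ on $\bar T$ contains an element of order three. In the $S_3$ case this holds because $K\not\subset\Q(E_0[2])$ and $H_m/K$ is abelian. In the $C_3$ case it holds because $\bar T$ is ramified at some $\fq$. So
\begin{equation}\label{H0}
H^0(H_m,\bar T)=0 .
\end{equation}
In particular $H^1(H_m,T)$ is torsion free, and there is a Kummer map $\delta\colon\cM_m\to H^1(H_m,T)$.

\subsection{A congruence between logarithms}
Let $W$ be the ring of Witt vectors of $\overline\F_2$, and let $\breve\cO=W\otimes_{\Z_2}\cO$. For a weight two cusp form $g$ of level $\cN$, write $\log_g$ for the logarithm on $J$ attached to $g\,d\mathsf q/\mathsf q$.

We will use the following fact twice. If $\mathcal B$ is the N\'eron model of an abelian variety over $\Q_2$, there is a non-zero $\Pi\in\Z[X]$ such that
\begin{equation}\label{Pi}
\Pi(\Fr)\text{ kills }\mathcal B(W/4),\text{ and no root of $\Pi$ is a root of unity.}
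\end{equation}
Indeed, an integer kills the component group and the unipotent part, while the eigenvalues of Frobenius on the abelian and toric parts have absolute values $\sqrt2$ and $2$.

\begin{lemma}\label{lem:log}
Let $g=\sum_{n\ \mathrm{odd}}b_n\mathsf q^n\in S_2(\Gamma_1(\cN))$ with $b_n\in\cO$. Then $\log_g(x-\infty)\in\breve\cO$ for every $G_K$-conjugate $x$ of $x_m$.
\end{lemma}

\begin{proof}
By linearity we may assume that $b_n\in\Z_2$. Let $\mathfrak X/\Z_2$ be the smooth model classifying generalized elliptic curves with an embedding of $\mu_\cN$. Its formal completion $\hat{\mathfrak X}$ is a connected affine layer of the Igusa tower. It carries a lift $\varphi$ of Frobenius, which acts on expansions by $\mathsf q\mapsto\mathsf q^2$. The operator $\vartheta=\mathsf q\,d/d\mathsf q$ preserves integral $2$-adic modular forms and raises the weight by two \cite[Chapter V]{Ka}. Hence
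\[
G=\sum b_nn^{-1}\mathsf q^n=\lim_k\vartheta^{2^k-1}g
\]
has weight zero and is a function on $\hat{\mathfrak X}$.

The map $j(x)=x-\infty$ extends to a map from $\mathfrak X$ to the N\'eron model of $J$. Take $\Pi=\sum\pi_kX^k$ as in \eqref{Pi}. The map $\sum\pi_k\,j\circ\varphi^k$ vanishes on the special fibre, so it factors through the formal group. Its composition with $\log_g$ is a function on the generic fibre of $\hat{\mathfrak X}$ with expansion $\sum\pi_kG(\mathsf q^{2^k})$. It therefore equals $\sum\pi_kG\circ\varphi^k$.

Since $2$ splits and $v\mid\mathfrak N$, the point $x$ lies in $\mathfrak X(W)$ and is periodic under $\varphi$. The operator $\Pi(\varphi)$ is injective on $W[1/2]$-valued functions on its orbit. So $\log_gj(x)=G(x)\in W$.
\end{proof}

As $\chi(\Fr_v)\equiv1\pmod\varpi$, we can multiply $\log_f$ by a unit $\Omega_\chi\in1+\varpi\breve\cO$ so as to obtain a Frobenius-equivariant map $\log\colon\cM\to\breve\cO[1/2]$. For $2\in S'\subset S$ put
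\[
h_{S'}=\log\circ\prod_{q\in S'}P_q\big(\chi(\Fr_\fq)^{-1}\Fr_\fq/q\big).
\]

\begin{proposition}\label{prop:KL}
The map $h_{S'}$ takes values in $\breve\cO$. Moreover $h_S(\sigma y_m)\equiv h_S^0(\sigma y_m^0)\pmod\varpi$ for all $\sigma\in G_K$.
\end{proposition}

\begin{proof}
Let $f^{S'}$ be obtained from $f$ by deleting the coefficients whose index is divisible by a prime of $S'$. It is the image of $f$ under $\prod_{q\in S'}P_q([q])$, where $[q]$ is the substitution $\mathsf q\mapsto\mathsf q^q$. The degeneracy map $\pi_d\colon X_1(\cN)\to X_1(N)$ given by $\mathsf q\mapsto\mathsf q^d$ pulls back the differential of $f$ to that of $d\cdot[d]f$. On our CM points $\pi_d=\Fr_{\mathfrak d}\circ\pi_1$, where $\mathfrak d\mid\mathfrak N$ has norm $d$. Hence
\[
h_{S'}(\sigma y_m)=\Omega_\chi\,\chi(\sigma)\log_{f^{S'}}(\sigma x_m-\infty).
\]
Now apply Lemma \ref{lem:log} to $f^{S'}$ and to $(f^S-f_0^S)/\varpi$.
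\end{proof}

\section{Selmer groups in a tame family}\label{sec:Sel}

Put $\Lambda=\cO[[t_1,t_2]]$, $\fa_i=(2^i,t_1^i,t_2^i)$ and $\Lambda_i=\Lambda/\fa_i$, and let $\cQ$ be the fraction field of $\Lambda$. Fix a non-principal ultrafilter on the positive integers. Limits, and the words ``almost all $i$'', refer to it. As each $\Lambda_i$ is finite, every sequence of elements $a_i\in\Lambda_i$ has a limit in $\Lambda$.

\subsection{The family}
Let $h$ be the class number of $K$.

\begin{lemma}\label{lem:family}
For every $i$ there are distinct primes $r_{i,1},r_{i,2}\notin S$ that split in $K$, and ring class characters $\nu_{i,j}\colon\Gal(K[r_{i,j}]/K)\to\Z/4^i$, such that:
\begin{enumerate}
\item Frobenius at $r_{i,j}$ has order three on $\bar T$;
\item the inertia groups above $r_{i,j}$ have image $h\Z/4^i$ under $\nu_{i,j}$;
\item $\lim_i\nu_{i,j}(\Fr_\fq)\in\Z_2$ is non-zero for every $q\in S$.
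\end{enumerate}
\end{lemma}

\begin{proof}
For an ideal $\mathfrak b$ with $\mathfrak b^h=(b)$, put $\beta(\mathfrak b)=b/\bar b$. Let $\mathfrak r$ be a prime above a split prime $r\equiv1\pmod{4^i}$. Reducing $\beta$ modulo $\mathfrak r$ and projecting $\F_r^\times$ onto $\Z/4^i$ gives a ring class character with property (2).

No $\beta(\fq)$ is a root of unity. By Kummer theory, some $g\in G_{K(\mu_{2^\infty})}$ acts non-trivially on the $2$-power roots of each $\beta(\fq)$. These roots generate a pro-$2$ extension of $K$, so we can also arrange that $g$ has order three on $\bar T$. Choose the primes $\mathfrak r$ with Frobenius sufficiently close to $g$.
\end{proof}

Put $r_i=r_{i,1}r_{i,2}$, and
\[
\Psi_i=(1+t_1)^{\nu_{i,1}}(1+t_2)^{\nu_{i,2}}\colon G_K\to\Lambda_i^\times,\qquad T_i=T\otimes\Lambda_i(\Psi_i).
\]
By (1), the local cohomology of $T_i$ above $r_i$ vanishes. In the limit we obtain a character $\Psi$ of $\cG=\prod_iG_K$, and an action of $\cG$ on $T_A=T\otimes A$ for every $\Lambda$-algebra $A$. At a place $w$ above $S$, the character $\Psi$ restricts to a continuous unramified character of $G_{K_w}$. By (3), the reduction of $\Psi(\Fr_w)$ modulo $\varpi$ is transcendental over $\F$.

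The representation $\Ind_K^\Q(\chi\Psi_i)$ has a perfect symmetric pairing with values in $\psi$, for which its two defining lines are isotropic. So $\Ind_K^\Q T_i$ has a perfect alternating pairing with values in $\Lambda_i(1)$. For each prime $q$, local duality therefore gives a perfect \emph{symmetric} pairing $\langle\ ,\ \rangle$ on $\bigoplus_{w\mid q}H^1(K_w,T_i)$. If $q$ splits, the two summands are isotropic. By the reciprocity law, the local pairings of two global classes add up to zero.

\subsection{Kolyvagin primes and Selmer matrices}
Let $F_i$ be the Galois extension of $\Q$ generated by $H_{r_i}$, its conjugate, $\mu_{2^{i+1}\cN}$, $J[2^{i+1}]$, $E_0[2^i]$ and the field cut out by $T_f/2^i$. A \emph{Kolyvagin prime} is a sequence $\ell=(\ell_i)$ of primes not dividing $\cN d_Kr_i$, each with a chosen place of $\Qb$ whose Frobenius restricts to $\cc$ on $F_i$. We consider finite sets $\cP$ of Kolyvagin primes whose $i$-th terms are distinct for every $i$. Subsets $n\subset\cP$ are written multiplicatively, and $1$ denotes the empty set.

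The prime $\ell_i$ is inert in $K$, and its decomposition group in $G_K$ acts trivially on $T_i$. Its local $H^1$ is the direct sum of the unramified homomorphisms and the homomorphisms that factor through $G_{\ell_i}$. Both summands are free of rank two and isotropic; for the second one we use that $2^{i+1}\mid\ell_i+1$. In the limit we obtain a sum $U_\ell\oplus U'_\ell$ of two isotropic free $\Lambda$-modules in perfect duality.

Let $S_i$ consist of the places above $S$, above $r_i$, and above the $\ell_i$ for $\ell\in\cP$. For a quotient $A$ of $\Lambda$, let $\sH(A)$ be the inverse limit over $j$ of the ultraproducts of the groups $H^1(G_{K,S_i},T_i\otimes A/\fa_j)$. For fixed $j$ these groups have bounded order, because $\#S_i$ is bounded.

Localization maps and the reciprocity law pass to $\sH(A)$. Evaluation of cocycles gives a map $\sH(A)\to H^1(\cG,T_A)$. It is injective: if almost every cocycle differs from a given coboundary at some $g_i$, then the limit differs from it at $(g_i)$.

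Call a prime $\fP$ of $\Lambda$ \emph{admissible} if it has height at most one. For the pair $(f,\chi)$ we also call $(t_1,t_2)$ admissible. If $k$ is the fraction field of $A=\Lambda/\fP$, put $\sH(k)=\sH(A)\otimes k$. For an odd place $w$ above $S$, let $B_w$ be the quotient of $H^1(I_w,T)$ by its torsion. Define
\begin{align*}
\sY(k)&=\{x\in\sH(k)\colon x\text{ has image $0$ in $B_w\otimes k$ for all such }w\},\\
\sX(k)&=\{x\in\sY(k)\colon\loc_vx=0\},\\
\sX_n(k)&=\{x\in\sX(k)\colon\loc_\ell x\in U'_\ell\otimes k\text{ for }\ell\in n,\ \loc_\ell x\in U_\ell\otimes k\text{ for }\ell\notin n\}.
\end{align*}
Two classes in $\sY(k)$ pair to zero at every odd $q\in S$. If $k$ has characteristic zero, this is because they are unramified. If $\fP=(\varpi)$, it is because the local cohomology vanishes over $k$. Put
\[
\cE=\prod_{q\in S,\ q\ne2}P_q\big((\chi\Psi)(\Fr_\fq)^{-1}/q\big)\in\Lambda ,
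\]
which is non-zero modulo $\varpi$.

\begin{proposition}\label{prop:matrix}
There are matrices over $\Lambda$ whose kernels over $k$ are $\sY(k)$ and $\sX(k)$ for every admissible $\fP$. They have, respectively, $2\#\cP+2$ and $2\#\cP$ more columns than rows, and the maps $\loc_\ell$ are also given by matrices over $\Lambda$.

Appending the conditions at $\cP$ gives a square matrix with kernel $\sX_n(k)$. Its determinant $\Delta_n$ is independent of $\cP$ up to a unit, and
\begin{equation}\label{congD}
\cE^2\Delta_n\doteq(\cE^0)^2\Delta_n^0\qquad\text{in }\Lambda/\varpi .
\end{equation}
\end{proposition}

\begin{proof}
We use Selmer complexes \cite{Ne1}. Since $K$ is imaginary, $R\Gamma(G_{K,S_i},T_i)$ is perfect and commutes with base change. Let $C_i$ be the mapping fibre of its natural map to the sum of the following complexes:
\begin{itemize}
\item $R\Gamma(K_v,T_i)$;
\item the complex given by $1-\Fr_w$ on $B_w\otimes\Lambda_i(\Psi_i)$, in degrees $1$ and $2$, for each odd $w$ above $S$;
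\item the local $H^2$ at $\ell_i$, which is free of rank two, in degree $2$, for each $\ell\in\cP$.
\end{itemize}
As $H^0(K,\bar T)=0$, Poitou--Tate duality shows that the global $H^2$ of $\bar T$ surjects onto the sum of the local ones. So $C_i\otimes\F$ has cohomology only in degrees $1$ and $2$, and $C_i$ is represented by a single matrix of bounded size. The Euler characteristic formulas show that it has $2\#\cP$ more columns than rows, or $2\#\cP+2$ if we omit $v$.

The local complexes at $\ell_i$ have free cohomology, so localization there is given by a matrix as well. We now take limits of all these matrices. Exact sequences of cohomology pass to the limit, because the groups are finite at each precision. This identifies the kernels as stated, since $H^0(K_v,T_k)=0$ by \eqref{noinv} or by the transcendence of $\Psi(\Fr_v)$.

The kernel of the square matrix at level $i$, as a functor of the coefficient module, does not depend on $\cP$. The determinant generates the Fitting ideal of the module representing this functor, so it is independent of $\cP$ too.

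Omitting the conditions at the odd $w$ multiplies the determinant by $\prod_w\det(1-\Fr_w\mid B_w\otimes\Psi)$. The resulting complex modulo $\varpi$ is the same for the two pairs. Now $B_w[1/2]=V_{I_w}(-1)$, and the conjugate of $V$ is $V^*(1)$. By \eqref{euler}, the factor at $\bar\fq$ is the $q$-factor of $\cE$. The eigenvalues at $\fq$ are the inverses of those at $\bar\fq$ up to powers of $q$, and $q\equiv1\pmod\varpi$. So the two factors agree modulo $\varpi$ up to a unit, and \eqref{congD} follows.
\end{proof}

\subsection{The choice of Kolyvagin primes}

\begin{lemma}\label{lem:cheb}
Consider finitely many requirements on a new Kolyvagin prime $\ell$, each attached to one of the two pairs and to an admissible $\fP$, and each of one of the following types:
\begin{enumerate}
\item $\loc_\ell x\neq0$, for a given non-zero $x\in\sH(k)$;
\item $\loc_\ell\colon\sX_n(k)\to U_\ell\otimes k$ is onto, where $\dim\sX_n(k)\ge2$.
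\end{enumerate}
If at most one of them has $\fP=(\varpi)$, they can be satisfied simultaneously.
\end{lemma}

\begin{proof}
Let $\cH=\prod_iG_{F_i}$. Given $\gamma=(\gamma_i)\in\cH$, choose $\ell_i$ with Frobenius sufficiently close to $\gamma_i\cc$. This gives a Kolyvagin prime with
\[
\loc_\ell x=x(\gamma)+x(\cc\gamma\cc),
\]
and the right hand side is a homomorphism in $\gamma$.

We claim that some central element of $\cG/\cH$ acts on $T_k$ by a scalar different from $1$, and that $T_k$ has no constituent in common with its conjugate $T_k^\cc$. If $\fP$ has height at most one, then some $1+t_j$ has infinite order in $k$. Inertia above $r_{i,j}$ is central in $\Gal(F_i/K)$, and it provides an element acting on $T_k$ and $T_k^\cc$ by $(1+t_j)^h$ and $(1+t_j)^{-h}$. If $\fP=(t_1,t_2)$, we use a homothety of infinite order in the Galois image on $T_2J$, which exists by \cite{Bo}. In this case $V\not\simeq V^\cc$, because $f$ has no CM and $\chi\ne\chi^\cc$. The claim follows, and by Sah's lemma restriction to $\cH$ is injective on $\sH(k)$.

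Let $x_1,\dots,x_d$ be independent classes. The vectors $(x_j(\gamma),x_j(\cc\gamma\cc))_j$ span a subrepresentation of $T_k^d\oplus(T_k^\cc)^d$. By the claim it is the direct sum of its two projections. For $d=1$ this shows that (1) can be satisfied.

If $T_k$ is absolutely irreducible, the subrepresentation is the whole space. So the pairs $(\loc_\ell x_1,\loc_\ell x_2)$ form a subgroup that spans $T_k^2$. The determinant cannot vanish on this subgroup, for then its polar form would be zero. This gives (2). The only reducible case is $\fP=(\varpi)$ with residual image $C_3$. Then $\sX_n(k)$ is obtained by extending scalars from the fraction field $k_0$ of $\F_2[[t_1,t_2]]$. Over $k_0$ the map $\loc_\ell$ is linear for the field $\F_4\otimes k_0$ and its target is a line, so (2) follows from (1).

Finally, choose one element $\gamma_j$ for each requirement, with $\gamma_0$ corresponding to $\fP=(\varpi)$ if that case occurs and $\gamma_0=1$ otherwise. The elements $\gamma_0\prod_{j\ge1}\gamma_j^{2a_j}$ all satisfy the requirement in characteristic two. Each of the others holds outside the zero set of a non-zero polynomial in the $a_j$ over a field of characteristic zero. Suitable integers $a_j$ avoid all these zero sets.
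\end{proof}

\subsection{Derivative classes}
Choose generators $\sigma_{\ell_i}$ of $G_{\ell_i}$ and put $D_{\ell_i}=\sum_{j=1}^{\ell_i}j\sigma_{\ell_i}^j$. For $n\subset\cP$ let $n_i=\prod_{\ell\in n}\ell_i$ and $D_{n_i}=\prod_{\ell\in n}D_{\ell_i}$. Define
\[
\mathbf y_{n,i}=\sum_\sigma\sigma D_{n_i}y_{r_in_i}\otimes\Psi_i(\sigma)\in\cM_{r_in_i}\otimes\Lambda_i(\Psi_i),
\]
where $\sigma$ runs over representatives of $\Gal(K[r_i]/K)$.

We have $(\sigma_{\ell_i}-1)D_{\ell_i}=\ell_i+1-\Tr_{G_{\ell_i}}$, and both $\ell_i+1$ and $T_{\ell_i}$ are divisible by $2^{i+1}$ in $\operatorname{End}J$. By \eqref{ES}, the element $\mathbf y_{n,i}$ is fixed by $G_K$. By \eqref{H0}, its Kummer image is the restriction of a unique class in $H^1(G_{K,S_i},T_i)$. Let $\kappa_n\in\sH(\Lambda)$ be the limit of these classes. It lies in $\sY(\cQ)$, because $B_w\otimes\Lambda(\Psi)$ has no Frobenius invariants.

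At the origin $t_1=t_2=0$, the trace relation at a split prime $r\mid r_i$ contributes a factor $a_r-\zeta-\zeta'$, with $\zeta,\zeta'$ roots of unity of $2$-power order. This is a unit by Lemma \ref{lem:family}(1). Hence
\begin{equation}\label{origin}
\mathbf y_{1,i}\text{ specializes at the origin to a unit multiple of }y_\chi .
\end{equation}

\begin{lemma}\label{lem:fs}
For $\ell\in\cP$ there is an isomorphism $\phi_\ell\colon U_\ell\to U'_\ell$ such that, whenever $\ell\notin n$, we have $\loc_\ell\kappa_n\in U_\ell$ and $\loc_\ell\kappa_{n\ell}=\phi_\ell(\loc_\ell\kappa_n)$.
\end{lemma}

\begin{proof}
This is Kolyvagin's computation (cf.\ \cite[\S6]{Gr}), which we repeat because the prime is $2$. The first assertion holds since $\kappa_n$ is unramified at $\ell$. Work at level $i$ and drop the index. Put $Q_0=\sigma D_n(x_{rn}-\infty)$ and $Q=\sigma D_n(x_{rn\ell}-\infty)$. The point
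\[
R=\tfrac{\ell+1}{2^i}Q-\tfrac{T_\ell}{2^i}Q_0
\]
has trace zero, so there is a cocycle $g\mapsto R_g$ on $G_\ell$ with $R_{\sigma_\ell}=R$. If $2^iZ=D_\ell Q$, then $g\mapsto(g-1)Z-R_g$ is a cocycle on $G_{H_{rn}}$ with values in $J[2^i]$. It restricts to the Kummer class of $D_\ell Q$ over $H_{rn\ell}$. By \eqref{H0} these cocycles compute $\kappa_{n\ell}$ over $H_{rn}$, a field in which $\ell\cO_K$ splits completely.

Reduce modulo the chosen place above $\ell$. The point $D_\ell Q$ reduces to $\frac{\ell(\ell+1)}2\tilde Q$, so $\tilde Z$ is rational over $\F_{\ell^2}$. Locally, the cocycle is thus the homomorphism on $G_\ell$ sending $\sigma_\ell$ to $-\tilde R$. Choose $Z_0$ with $2^iZ_0=\tilde Q_0$. By \eqref{ES} and the Eichler--Shimura relation,
\[
-\tilde R=\big(\Fr_\ell+\ell\Fr_\ell^{-1}-(\ell+1)\Fr_\ell\big)Z_0=\Fr_\ell^{-1}(\Fr_\ell^2-1)Z_0 .
\]
Here $(\Fr_\ell^2-1)Z_0$ is the value at Frobenius of the Kummer class of $Q_0$. So $\phi_\ell$ is induced by the action of $\Fr_\ell^{-1}$ on $T_f$.
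\end{proof}

Now let $w\in\{v,\bar v\}$. By Lang's theorem, the Frobenius invariants of $\breve\cO[[t_1,t_2]](\Psi)$ are freely generated over $\Lambda$ by a unit $\Omega_w$, and the same holds modulo each $\fa_j$. For any Frobenius-equivariant linear map $h'\colon\cM\to\breve\cO$ we can therefore define $h'(n)\in\Lambda$ by
\[
\lim_ih'(\mathbf y_{n,i})=h'(n)\,\Omega_w .
\]
Precomposing $h'$ with $\Fr_\fq$ multiplies $h'(n)$ by $\Psi(\Fr_\fq)^{-1}$. Put $\cL_n=h_{\{2\}}(n)\in\Lambda$. Then $h_S(n)=\cE\cL_n$, and Proposition \ref{prop:KL} gives
\begin{equation}\label{congL}
\cE\cL_n\equiv\cE^0\cL_n^0\pmod\varpi .
\end{equation}

\begin{lemma}\label{lem:at2}
There are non-torsion classes $e_w\in H^1(K_w,T_\Lambda)$ for $w\mid2$ such that $\langle e_v,e_{\bar v}\rangle=0$ and $e_w(0)$ spans $H^1_f(K_w,V)$. There are $p,p'\in\Lambda$, non-zero at the origin, such that for all $n$
\[
p\loc_v\kappa_n=p'\cL_ne_v,\qquad p\loc_{\bar v}\kappa_n\in\Lambda e_{\bar v}.
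\]
\end{lemma}

\begin{proof}
Up to extension of scalars, $V$ is a direct summand of the rational Tate module of $\operatorname{Res}_{H_1/K}J$, and its tangent space at $w$ is a line. The elements of $\cM$ are defined over unramified extensions of $K_w=\Q_2$. Apply \eqref{Pi} to this abelian variety, multiplying $\Pi$ by a fixed power of $2$ to account for the lattices. The exponential and logarithm of the formal group then give Frobenius-equivariant maps
\[
\exp\colon\breve\cO\to H^1(I_w,T),\qquad h_w\colon\cM\to\breve\cO,\qquad\exp\circ h_w=\delta\circ\Pi(\Fr_w)\ \text{ on }I_w .
\]
Here $\exp$ is a non-zero multiple of the Bloch--Kato exponential \cite{BK}, and $h_v$ is a non-zero constant multiple of $\log\circ\Pi(\Fr_v)$.

By \eqref{noinv} we have $H^1(K_w,T_\Lambda)=H^1(I_w,T_\Lambda)^{\Fr_w}$. Define $e_w=\exp(\Omega_w)$ coefficientwise. In the limit,
\[
\Pi(\Psi(\Fr_w)^{-1})\loc_w\kappa_n=h_w(n)e_w .
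\]
Moreover $P_2((\chi\Psi)(\Fr_v)^{-1}/2)\,h_v(n)$ is a fixed non-zero constant times $\Pi(\Psi(\Fr_v)^{-1})\cL_n$. Neither $\Pi(X)$ nor $P_2(X/2)$ vanishes at a root of unity, so we obtain $p$ and $p'$.

At a point where $1+t_1$ and $1+t_2$ are roots of unity, $e_w$ specializes to a generator of $H^1_f$. Such points are Zariski dense in $\operatorname{Spec}\Lambda$. So $e_w$ is not torsion, and the orthogonality of the Bloch--Kato subspaces gives $\langle e_v,e_{\bar v}\rangle=0$.
\end{proof}

\section{Logarithms and determinants}\label{sec:comp}

In this section we show that $\cL_n^2/\Delta_n$ does not change along suitable chains of Kolyvagin primes, and we deduce that it lies in $\Lambda$. We then compute it for $E_0$.

\subsection{Invariance of the quotient}
Recall a fact about Lagrangian subspaces of a split quadratic space in characteristic zero. Call two of them, $L$ and $L'$, \emph{adjacent} if $L\cap L'$ has codimension one in each. Then for any third Lagrangian $Y$, one of $Y\cap L$ and $Y\cap L'$ is a hyperplane in the other.

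Let $\sZ_n\subset\sY(\cQ)$ be defined like $\sX_n(\cQ)$, but with the conditions $\loc_wx\in\cQ e_w$ for $w\mid2$ in place of $\loc_vx=0$. By Lemmas \ref{lem:fs} and \ref{lem:at2}, it contains $\kappa_n$. We call $n$ \emph{regular} if $\dim\sZ_n=1$. A step from $n$ to $n\ell$ is \emph{regular} if $n$ is regular and $\loc_\ell\sZ_n\ne0$.

\begin{proposition}\label{prop:inv}
\begin{enumerate}
\item The parity of $\dim\sX_n(\cQ)$ does not depend on $n$.
\item If $\Delta_n\ne0$, then $n$ is regular. The end of a regular step is regular.
\item If $\Delta_n\neq0$ and $n'$ is reached from $n$ by regular steps, then $\cL_{n'}^2\doteq(\cL_n^2/\Delta_n)\,\Delta_{n'}$, with a unit of $\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work over $\cQ$. By Lemma \ref{lem:cheb} we can enlarge $\cP$ so that $\bigoplus_{\ell\in\cP}\loc_\ell$ is injective on $\sY$. Consider the quadratic space
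\[
H=H^1(K_v,T_\Lambda)_\cQ\oplus H^1(K_{\bar v},T_\Lambda)_\cQ\oplus\bigoplus_{\ell\in\cP}(U_\ell\oplus U_\ell')_\cQ ,
\]
of dimension $4\#\cP+4$. By reciprocity, $\sY$ is isotropic in $H$, and $\sX$ is isotropic in the sum over $\cP$. With Proposition \ref{prop:matrix}, this shows that $\sY$ is Lagrangian, that $\dim\sX=2\#\cP$, and that both matrices are surjective over $\cQ$.

Let $L_n$ be the Lagrangian spanned by $e_v$, $e_{\bar v}$, the $U'_\ell$ for $\ell\in n$ and the $U_\ell$ for $\ell\notin n$. Then $\sZ_n=\sY\cap L_n$. Choose $e_v^*$ in the summand at $\bar v$ with $\langle e_v,e_v^*\rangle=1$. Replacing $e_v$ by $e_v^*$ gives an adjacent Lagrangian whose intersection with $\sY$ is $\sX_n$. This proves the first half of (2). Exchanging $U_\ell$ and $U_\ell'$ takes two adjacency steps, which proves (1).

Fix a volume form $[\ ]$ on $H/\sY$. Give $L_n$ the basis $b_1=e_v,b_2=e_{\bar v},\dots,b_s$ formed from fixed $\Lambda$-bases of the $U_\ell$ and the dual bases of the $U'_\ell$. Since $H/\sY$ is dual to $\sY$, there is a $\gamma\in\cQ^\times$ independent of $n$ such that
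\[
\Delta_n\doteq\gamma\,[e_v^*,b_2,\dots,b_s].
\]
Suppose that $\sZ_n$ is a line, spanned by $z=\sum z_jb_j$. In $H/\sY$ the $b_j$ span the hyperplane $z^\perp/\sY$, with the single relation $\sum z_jb_j=0$. Hence there is a $\theta\in\cQ^\times$, depending only on $z$ and on the volume of the basis, such that
\begin{equation}\label{cramer}
[b_1,\dots,b_{j-1},b,b_{j+1},\dots,b_s]=\theta\,z_j\langle z,b\rangle\qquad\text{for all $j$ and all }b\in H .
\end{equation}
In particular $\Delta_n\doteq\gamma\theta z_1^2$. If $\kappa_n=az$, then $\cL_n=(p/p')az_1$. Therefore
\begin{equation}\label{ratio}
\cL_n^2\doteq\frac{(p/p')^2a^2}{\gamma\theta}\,\Delta_n .
\end{equation}

Consider now a regular step from $n$ to $n\ell$. Complete $x=\loc_\ell z$ to a basis $x,y$ of $U_\ell\otimes\cQ$ of determinant one, with dual basis $x^*,y^*$. Let $L''$ be obtained from $L_n$ by replacing $x,y$ by $x^*,y$. By \eqref{cramer} its basis has volume $\theta\neq0$, so $\sY\cap L''=0$. As $L''$ is adjacent to $L_{n\ell}$, the space $\sZ_{n\ell}$ is a line. This completes (2).

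A generator $z'$ of $\sZ_{n\ell}$ is orthogonal to $z$ and does not lie in $L''$, so we can normalize it by $\loc_\ell z'=y^*$. Computing the volume of the basis of $L''$ from \eqref{cramer} for $L_{n\ell}$ shows that the constant $\theta'$ attached to $z'$ equals $\theta$.

Write $\kappa_{n\ell}=a'z'$. We have $y^*=\beta(x)$, where $\beta\colon U_\ell\to U_\ell'$ is the $\Lambda$-isomorphism defined by $\langle u',\beta u\rangle=\det(u,u')$. Lemma \ref{lem:fs} gives $a'\beta(x)=a\phi_\ell(x)$. Either $a=a'=0$, or $a'/a\in\cQ$ is an eigenvalue of $\beta^{-1}\phi_\ell\in\GL_2(\Lambda)$. Such an eigenvalue is a unit, because $\Lambda$ is integrally closed. So the coefficient in \eqref{ratio} is unchanged up to a unit, and (3) follows.
\end{proof}

\subsection{Integrality}
The following parity statement is needed in particular at $\fP=(\varpi)$, where a symmetric pairing over $k$ alone would not give it.

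\begin{lemma}\label{lem:parity}
Suppose that some $\Delta_{n_0}$ is non-zero. Then $\dim\sX_n(k)\ne1$ for every $n$ and every admissible $\fP$.
\end{lemma}

\begin{proof}
Suppose that $\sX_n(k)$ is a line, and choose $\ell$ such that $\loc_\ell$ is injective on it. Let $\sX'$ be obtained from $\sX_n$ by omitting the condition at $\ell$. Its matrix has two more columns than rows, and $\sX'(k)$ embeds in $(U_\ell\oplus U'_\ell)\otimes k$ as an isotropic subspace. So $\dim\sX'(k)=2$, the matrix is surjective over the local ring $\Lambda_\fP$, and its kernel there is free of rank two and reduces onto $\sX'(k)$.

Choose a basis $u_1,u_2$ of $U_\ell\otimes\Lambda_\fP$ such that $u_1$ spans the image of $\sX_n(k)$, and let $u_1^*,u_2^*$ be the dual basis. The image of $\sX'(k)$ contains $u_1$, is orthogonal to $u_1$, and differs from $U_\ell\otimes k$. It therefore projects isomorphically onto the span of $u_1$ and $u_2^*$. So the kernel over $\Lambda_\fP$ contains a class with localization $u_1+au_1^*+bu_2$.

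Reciprocity gives $2a=0$, and hence $a=0$. Thus $\sX_n(\cQ)\neq0$, and by semicontinuity it has dimension one. This contradicts Proposition \ref{prop:inv}(1).
\end{proof}

\begin{proposition}\label{prop:int}
Suppose that $\Delta_n\ne0$. For every $\fP$ of height one, regular steps lead from $n$ to some $n'$ with $\Delta_{n'}\notin\fP$. If $n$ is regular for both pairs, the steps can be chosen regular for both. Consequently $\cL_n^2/\Delta_n\in\Lambda$.
\end{proposition}

\begin{proof}
If $\sX_n(k)\ne0$, its dimension is at least two by Lemma \ref{lem:parity}. Lemma \ref{lem:cheb} gives a regular step, for both pairs if required, such that $\sX_n(k)$ maps onto $U_\ell\otimes k$. By reciprocity, a class in $\sX_{n\ell}(k)$ is then orthogonal to $U_\ell\otimes k$, and so it vanishes at $\ell$. Thus $\sX_{n\ell}(k)$ is the kernel of $\loc_\ell$ on $\sX_n(k)$, and the dimension has dropped by two. Repeating this, we reach $n'$ with $\sX_{n'}(k)=0$, that is, $\Delta_{n'}\notin\fP$.

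By Proposition \ref{prop:inv} we have $\cL_n^2/\Delta_n\doteq\cL_{n'}^2/\Delta_{n'}\in\Lambda_\fP$. This holds for every $\fP$ of height one, and $\Lambda$ is normal.
\end{proof}

\subsection{The curve $E_0$}

\begin{proposition}\label{prop:anchor}
We have $\Delta_1^0\ne0$, and $(\cL_1^0)^2/\Delta_1^0$ is a unit of $\Lambda$.
\end{proposition}

\begin{proof}
We drop the superscript and use coefficients in $\Z_2$. By Proposition \ref{prop:int}, it suffices to prove that $\Delta_1(0)\doteq\cL_1(0)^2\neq0$. Let $Q$ generate $E_0(K)$ modulo its torsion, which has odd order, and let $\omega$ be a N\'eron differential. By \eqref{origin},
\begin{equation}\label{L0}
\cL_1(0)\doteq P_2(1/2)\,m_0^{-1}\,[E_0(K):\Z y_K]\,\log_\omega Q .
\end{equation}
Let $d$ be the index of $\Z_2Q$ in the $2$-adic completion of $E_0(\Q_2)$, and let $e=\#E_0(\Q_2)[2^\infty]$. These numbers are the same at $v$ and $\bar v$. The volume of $E_0(\Q_2)$ with respect to $\omega$ is $c_2P_2(1/2)$, so
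\[
d\doteq c_2P_2(1/2)\log_\omega Q .
\]

Let $C$ be the mapping fibre of $R\Gamma(G_{K,S},T)\to R\Gamma(K_v,T)$. The proof of Proposition \ref{prop:matrix} shows that its determinant is $\cE(0)^2\Delta_1(0)$ up to a unit. By Poitou--Tate duality there is an exact sequence
\[
0\to\bigoplus_{w\mid S,\ w\ne v}E_0(K_w)[2^\infty]\to H^2(C)^\vee\to\Sel'\to0,
\]
where $\Sel'\subset H^1(K,E_0[2^\infty])$ consists of the classes that are locally trivial away from $v$. The first term has order $\doteq e\,\cE(0)^2\prod_{q\neq2}c_q^2$.

The intersection of $\Sel'$ with the usual Selmer group is the kernel of the map $\Sel_{2^\infty}(E_0/K)\to E_0(K_{\bar v})\otimes\Q_2/\Z_2$. It has order $\#\Sha(E_0/K)[2^\infty]\cdot d/e$. By duality again, its index in $\Sel'$ equals the index in $H^1_f(K_v,T)$ of the image of the classes in $H^1(G_{K,S},T)$ that lie in $H^1_f$ at $v$. Pairing such a class with $Q$ shows that it lies in $H^1_f$ at $\bar v$ as well. So these classes form $\Z_2Q$, and the index is $d$.

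Altogether $\Delta_1(0)\doteq d^2\,\#\Sha(E_0/K)\prod_{q\ne2}c_q^2$. By \eqref{index} and \eqref{L0}, this is $\cL_1(0)^2$ up to a unit.
\end{proof}

\section{ATR points on $\Q$-curves}\label{sec:end}

\subsection{Proof of Theorem \ref{B}}
Apply Proposition \ref{prop:int} to $E_0$ at $\fP=(\varpi)$. By \eqref{congD}, some $\Delta_n$ is non-zero, so Lemma \ref{lem:parity} applies to $(f,\chi)$.

Let $k=\cO[1/2]$ be the residue field at the origin. By Shapiro's lemma, $\dim H^1_f(K,V)=s_2(E)\le1$. The cohomology of $V$ vanishes at all odd places. By Poitou--Tate duality, the image of $H^1(G_{K,S},V)$ in $H^1(K_v,V)\oplus H^1(K_{\bar v},V)$ is Lagrangian. The conditions that define $H^1_f(K,V)$ and $\sX_1(k)$ are adjacent, so one of these spaces is a hyperplane in the other. Since $\dim\sX_1(k)\neq1$, we get $s_2(E)=1$, and there are two cases.
\begin{enumerate}
\item $\sX_1(k)=0$. We put $n=1$.
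\item $\sX_1(k)$ is a plane containing $H^1_f(K,V)$. We choose $\ell$ such that $\loc_\ell$ is injective on this plane and the step from $1$ to $\ell$ is regular for $E_0$. As in the proof of Proposition \ref{prop:int}, $\sX_\ell(k)=0$. We put $n=\ell$.
\end{enumerate}
In both cases $\Delta_n(0)\neq0$, and $n$ is regular for both pairs. By Proposition \ref{prop:int}, the quotient $u=\cL_n^2/\Delta_n$ lies in $\Lambda$, and steps that are regular for both pairs lead to some $n'$ with $\varpi\nmid\Delta_{n'}$. Propositions \ref{prop:inv} and \ref{prop:anchor} give
\[
\cL_{n'}^2\doteq u\,\Delta_{n'},\qquad(\cL_{n'}^0)^2\doteq\Delta_{n'}^0 .
\]
Combining these with \eqref{congL} and \eqref{congD}, we find in $\Lambda/\varpi$ that
\[
u\,\cE^2\Delta_{n'}\doteq(\cE\cL_{n'})^2=(\cE^0\cL_{n'}^0)^2\doteq(\cE^0)^2\Delta^0_{n'}\doteq\cE^2\Delta_{n'}\neq0 .
\]
So $u$ is a unit, and $\cL_n(0)\ne0$. By Lemma \ref{lem:at2}, $\loc_v\kappa_n(0)\neq0$.

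We claim that $\kappa_1(0)\neq0$. In case (1) this has just been shown. In case (2), suppose that $\kappa_1(0)=0$. By Lemmas \ref{lem:fs} and \ref{lem:at2}, the class $\kappa_\ell(0)$ then vanishes at $\ell$ and lies in $H^1_f(K,V)$. This space is contained in $\sX_1(k)$, so $\loc_v\kappa_\ell(0)=0$, a contradiction.

By \eqref{origin}, $y_\chi$ is a non-zero element of $(\cV^{\rm CM}\otimes\chi)^{G_K}$. Therefore $E(F)$ contains a Heegner point of infinite order, and $L(E/F,s)$ has a simple zero by (GZ1). Since $s_2(E)=1$, the rank is exactly one and $\Sha(E/F)[2^\infty]$ is finite.\qed

\subsection{Proof of Theorem \ref{C}}
Let $\Sigma$ be a finite set of primes containing those that divide $2Nd_F$ or ramify in $\rho$. Consider the extensions $M/F$ of a prescribed signature that split at all places above $\Sigma$ and whose discriminant has squarefree norm greater than $1$. They have positive density by the squarefree sieve, since the condition at a prime $q$ excludes a proportion $O(q^{-2})$.

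Let $\rho_M=\Ind(\eta\chi_M)$ and $K_M$ be attached to $E_M$. At the primes of $\Sigma$ they are locally isomorphic to $\rho$ and $K$. At any other prime, inertia acts through $\rho_M$ either trivially or by a reflection, and its determinant is $\varepsilon_{K_M}$. So the inertia groups of $K_M$ above that prime act trivially. Moreover $K_M$ ramifies outside $\Sigma$, so $K_M\ne F$.

If $E$ is of Shimura type, then $K=\Q$, so all primes of $\Sigma$ split in $K_M$. The field $K_M$ is imaginary exactly when $M$ is ATR. This proves (1).

For (2) we may assume, after twisting, that $E$ itself satisfies (S). Take the extensions above that split at infinity. They all lie in $\mathcal F$, which therefore has positive lower density. By \cite[Theorem 2.14 and \S3.1]{Sm}, if $\Gal(F(E[2])/F)$ is $S_3$, or if it is $C_3$ and $F$ is totally real, then the $M$ with $s_2(E_M)\ge2$ have density zero. Theorem \ref{B} applies to all other members of $\mathcal F$.\qed

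\section{An example}

Let $F=\Q(\sqrt{29})$ and $\epsilon=(5+\sqrt{29})/2$, and consider
\[
E\colon\quad y^2+xy+\epsilon^2y=x^3 .
\]
This curve has discriminant $-\epsilon^{10}$, and it is of Shimura type with $N=29$ \cite{Sh}. None of its quadratic twists is parametrized by a Shimura curve over $F$. Modulo a prime above $5$ its $2$-division polynomial is $4x^3+(x+1)^2$, which has no root in $\F_5$. So $E(F)[2]=0$, and Theorem \ref{C} applies.

Let $\alpha\in\cO_F$ have norm that is negative, squarefree, prime to $29$ and congruent to $1$ modulo $8$. For instance, $\alpha=(1+\sqrt{29})/2$ has norm $-7$. Every norm is a square modulo $29$, so both $2$ and $29$ split in $K=\Q(\sqrt{\Nm\alpha})$. As in the last proof, $\chi$ is unramified at all other primes. Hence the ATR field $M=F(\sqrt\alpha)$ belongs to $\mathcal F$.

For each such $M$, a descent showing that $\dim_{\F_2}\Sel_2(E_M/F)\le1$ proves that $L'(E_M/F,1)\ne0$ and that $E(M)$ contains a Heegner point of infinite order.

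\end{document}
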